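\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pch}{p_{\text{ch}}}
\newcommand{\Ureg}{U_{\text{reg}}}
\newcommand{\tsat}{\tau_{\text{sat}}}

\begin{document}

\title{Exact temporal flooding of regular islands by a random-matrix sea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the random matrix model for the flooding of a regular island by a wave
packet from the chaotic sea. The mean weight on each quantized torus is obtained
for all times, all tunneling couplings, and any ratio of regular to chaotic
states, with and without time-reversal symmetry. At finite size the result is an
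exact sum over partitions. For a long chain of islands it becomes an explicit
integral for the Laplace transform. Flooding depends on two parameters, so that
its known scaling with the effective coupling is approximate. At every coupling
the flooding weight overshoots its asymptotic value, by an area equal to that of
the initial deficit. A special case is the survival probability of a single level
with real couplings, for which we derive a previously conjectured law.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}
%======================================================================

In a generic Hamiltonian system, islands of regular motion are embedded in a
chaotic sea. Semiclassically each eigenstate is expected to live in just one of
these regions \cite{Per73,Ber77}. At finite Planck's constant they are connected
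by dynamical tunneling \cite{DavHel81}. Once the tunneling rate of a quantized
torus exceeds the inverse Heisenberg time of the sea, its regular state is lost
and chaotic states flood the torus \cite{BKM05,BKM07}.

Bittrich, B\"acker, and Ketzmerick \cite{BBK14} followed this process in time.
They introduced a flooding weight $f(t)$, which grows linearly, may overshoot,
and then saturates. Numerically, its asymptotic value $f^\infty$ scales with an
effective coupling $v$ for quantum maps, the mushroom billiard, and a random
matrix model. That model was not solved. Instead, a two-level approximation gave
the curve $2v\arctan(1/2v)$, and a master equation described complete flooding.

Exact results are known for a \emph{single} level coupled to a chaotic
background. Its survival probability shows a revival \cite{Gru97}, which was
calculated for complex couplings by Kohler, Sommers, and \AA berg \cite{KSA10}
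and by Micklitz, Morningstar, Altland, and Huse \cite{MMAH22}. The first of these
papers leaves the case of many levels open. Both treat real couplings
numerically, and the second conjectures their strong-coupling law. An overshoot
is also known from the energy exchange between two coupled chaotic systems
\cite{WeaLob00,GroGuh05}. The flooding problem of Ref.~\cite{BBK14} has real
couplings and a finite density of regular levels, which interact with each other
through the sea. We know of no exact result for its time dependence.

In this paper we determine this time dependence, torus by torus, for both
symmetry classes. The main results are Eqs.~\eqref{eq:finch} and \eqref{eq:finm}
at finite size and Eq.~\eqref{eq:main} for a long island chain. From them we
obtain the exact asymptotic flooding weight, an equal-area rule for the
overshoot, and the influence of one torus on another.

The idea is that at complex energy the island acts on the sea as a set of decay
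channels. This relates flooding to the decay law of an open chaotic system, which
Savin and Sokolov \cite{SavSok97} found by supersymmetry in terms of the
integrals of Ref.~\cite{VWZ85}. The elimination of the island is the usual one of
discrete-time scattering theory \cite{FyoSom00}. We derive the decay law at
finite size, resolved by channels, from Jack polynomials. That sums over these
polynomials turn into integrals of the supersymmetric type is known from the
Calogero--Sutherland model \cite{Ha94,LPS95}. A theorem of Okounkov and Olshanski
\cite{OkoOls98} makes the limit rigorous here.

The model and its solution are given in Sec.~\ref{sec:flood}. The linear regime
is recovered in Sec.~\ref{sec:linear}, and Sec.~\ref{sec:sat} treats saturation
and overshoot. Islands with several tori and a single level are discussed in
Sec.~\ref{sec:appl}, followed by a summary in Sec.~\ref{sec:summary}. The longer
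proofs are in the Appendices.

%======================================================================
\section{Temporal flooding}\label{sec:flood}
%======================================================================

\subsection{System}

We consider $N$ chaotic basis states with projector $Q$ and a chain of $M$
islands. The $M$ regular basis states on the $m$th torus have the projector
$P_m$. The number of tori is fixed and $P=\sum_m P_m=1-Q$. One step of the
quantum map is
\begin{equation}\label{eq:U}
 U=Y\,(\Ureg\oplus u),\qquad
 Y=\begin{pmatrix}Y_{rr}&Y_{rc}\\ Y_{cr}&Y_{cc}\end{pmatrix}
  =\exp\left[-\ui\begin{pmatrix}0&V\\ V^\dagger&0\end{pmatrix}\right].
\end{equation}
Here $\Ureg$ is a diagonal unitary matrix and $V$ describes tunneling. Either $u$
is drawn from the circular orthogonal ensemble and $V$ is real ($\beta=1$), or
$u$ is drawn from the circular unitary ensemble ($\beta=2$). We set
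$\alpha=2/\beta$ and write $\langle\cdot\rangle$ for the average over $u$. The
random matrix model of Ref.~\cite{BBK14} is the Hamiltonian version of
Eq.~\eqref{eq:U}. Appendix~\ref{app:ham} proves that it has the same limit for a
long chain.

\subsection{Flooding weight}

A random wave packet in the sea has the mean density matrix $Q/N$. After $t$
steps its mean weights on the $m$th torus and in the sea are
\begin{equation}
 p_m(t)=\frac1N\big\langle\|P_mU^tQ\|^2\big\rangle,\qquad
 \pch(t)=\frac1N\big\langle\|QU^tQ\|^2\big\rangle ,
\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm. The flooding weight is
\cite{BBK14}
\begin{equation}\label{eq:fdef}
 f_m(t)=\frac{N+M}{M}\,\frac{p_m(t)}{\pch(t)+p_m(t)} .
\end{equation}

\subsection{Solution at finite size}\label{sec:finite}

The weights depend on the island only through the propagator $T=Y_{rr}\Ureg$ of
the opened island. For $z=\sqrt\xi\,\ue^{\ui\vartheta}$ with $0<\xi<1$ define
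\begin{equation}\label{eq:calT}
 \cT=(1-\xi)\,(1-zT)^{-1}(1-TT^\dagger)\,(1-\bar zT^\dagger)^{-1}.
\end{equation}
This matrix has at most $N$ nonzero eigenvalues $\cT_i\in(0,1]$, with orthonormal
eigenvectors $\psi_i$. Put $x_i=1-\cT_i$ and complete this list by ones to
$x=(x_1,\dots,x_N)$. Let $\Phi_\lambda(x)$ be the Jack polynomial with parameter
$\alpha$, normalized to $\Phi_\lambda(1,\dots,1)=1$. It is a zonal polynomial for
$\beta=1$ and a Schur polynomial for $\beta=2$. Then, for every $N$, $V$, and
$\Ureg$,
\begin{align}
 \sum_{t\ge0}\xi^t\pch(t)&=\int_0^{2\pi}\frac{\ud\vartheta}{2\pi}
   \Big[1+\frac1N\sum_\lambda \xi^{|\lambda|}q_\lambda C_\lambda\Phi_\lambda(x)\Big],
   \label{eq:finch}\\
 \sum_{t\ge0}\xi^tp_m(t)&=\frac{\xi}{N(1-\xi)}\int_0^{2\pi}\frac{\ud\vartheta}{2\pi}
   \sum_i\langle\psi_i|P_m|\psi_i\rangle\,\cT_iR_i ,\label{eq:finm}\\
 R_i&=\frac{1}{1-\xi x_i}\Big[1-\sum_\lambda\xi^{|\lambda|}q_\lambda
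   \big(Nx_i\partial_{x_i}-|\lambda|\big)\Phi_\lambda(x)\Big].\label{eq:R}
\end{align}
The sums run over nonempty partitions $\lambda$ with at most $N$ rows, and
$C_\lambda=\sum_i\lambda_i(\alpha\lambda_i+N+1-2i)$. For $\beta=2$ one has
$q_\lambda=|\lambda|^{-2}$ if $\lambda$ is a hook and $q_\lambda=0$ otherwise.
For $\beta=1$
\begin{equation}\label{eq:q}
 q_\lambda=\frac{2\theta_\lambda^2}{H_{2\lambda}}
   \prod_{(i,j)\in\lambda}\frac{N+2j-i-1}{N+2j-i},\qquad
 \theta_\lambda=\prod_{\substack{(i,j)\in\lambda\\ (i,j)\ne(1,1)}}(2j-i-1),
\end{equation}
where $H_{2\lambda}$ is the product of the hook lengths of
$2\lambda=(2\lambda_1,2\lambda_2,\dots)$.

To derive these formulas, let $G=(1-zU)^{-1}$, $X=(1-zT)^{-1}Y_{rc}$, and
$S=Y_{cc}+zY_{cr}\Ureg X$. Block elimination gives
\begin{equation}
 QGQ=(1-zSu)^{-1},\qquad PGQ=zX(1-zuS)^{-1}u .
\end{equation}
For any chaotic vector $\eta$ the unitary $Y$ maps $(z\Ureg X\eta,\eta)$ to
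$(X\eta,S\eta)$. Together with $Y_{rc}Y_{rc}^\dagger=1-TT^\dagger$ this yields
\begin{equation}
 1-S^\dagger S=(1-\xi)X^\dagger X,\qquad \cT=(1-\xi)XX^\dagger .
\end{equation}
So the $x_i$ are the eigenvalues of $S^\dagger S$. For $\beta=1$ the matrix $S$
is symmetric and has a Takagi factorization. For $\beta=2$ we use its singular
value decomposition. In both cases the invariance of the ensemble allows us to
replace $S$ by $A=\operatorname{diag}(\sqrt{x_i})$, working in the eigenbasis of
$S^\dagger S$. The matrices
\begin{equation}
 \rho_n=\big\langle (uA)^n\,[(uA)^n]^\dagger\big\rangle
\end{equation}
are diagonal, by invariance under sign changes of the basis vectors, and their
entries obey $0\le\rho_{n,i}\le1$. Terms with different powers of $u$ do not
interfere, because the overall phase of $u$ is uniformly distributed. With
$R_i=\sum_{n\ge0}\xi^n\rho_{n,i}$ we thus have
\begin{equation}\label{eq:norms}
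 \big\langle\|QGQ\|^2\big\rangle=\sum_{n\ge0}\xi^n\Tr\rho_n,\qquad
 \big\langle\|P_mGQ\|^2\big\rangle
  =\frac{\xi}{1-\xi}\sum_i\langle\psi_i|P_m|\psi_i\rangle\,\cT_iR_i .
\end{equation}
Appendix~\ref{app:avg} shows that for $n\ge1$
\begin{align}
 \Tr\rho_n&=\sum_{|\lambda|=n}q_\lambda C_\lambda\Phi_\lambda(x),\label{eq:decay}\\
 x_i\rho_{n-1,i}-\rho_{n,i}&=\sum_{|\lambda|=n}q_\lambda
   (Nx_i\partial_{x_i}-n)\Phi_\lambda(x).\label{eq:ward}
\end{align}
Multiplying Eq.~\eqref{eq:ward} by $\xi^n$ and summing over $n$ gives
Eq.~\eqref{eq:R}. Parseval's identity in $\vartheta$, applied to
$G=\sum_t z^tU^t$, turns Eq.~\eqref{eq:norms} into Eqs.~\eqref{eq:finch} and
\eqref{eq:finm}.

\subsection{Long chain of islands}\label{sec:chain}

For transporting islands each torus has an equidistant spectrum, i.e., $\Ureg$
has the entries $\exp[-\ui(2\pi j+\varphi_m)/M]$ with $j$ modulo $M$. We let
$N\to\infty$ with $M/N\to\nu\in(0,\infty)$. The time $\tau=t/N$ and the tunneling
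rates $g_m=N\gamma_m>0$ are measured on the scale of the Heisenberg time of the
sea. For $W=NVV^\dagger$ we only assume
\begin{equation}\label{eq:assume}
 \sup_N\|W\|_{\text{op}}<\infty,\qquad
 \max_{m,j,m',j'}\big|W_{mj,m'j'}-g_m\delta_{mm'}\delta_{jj'}\big|\to0 .
\end{equation}
Independent centered Gaussian couplings of variance $g_m/N^2$ fulfill this with
probability tending to one. The effective coupling of Ref.~\cite{BBK14} is
\begin{equation}
 v=\frac{(1+\nu)\sqrt g}{2\pi}.
\end{equation}

The result is an integral over variables $a_1\ge a_2>0$ and $0<b<1$ with the
measure \cite{VWZ85,SavSok97}
\begin{equation}\label{eq:mu}
 \ud\mu=\begin{cases}
  \dfrac{b(1-b)(a_1-a_2)\;\ud a_1\,\ud a_2\,\ud b}
   {2\sqrt{a_1(1+a_1)a_2(1+a_2)}\,(a_1+b)^2(a_2+b)^2}, & \beta=1,\\[3ex]
  \dfrac{\ud a\,\ud b}{(a+b)^2}\quad\text{with }a_1=a_2=a, & \beta=2 .
 \end{cases}
\end{equation}
We use the abbreviations
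\begin{equation}
 r=\frac{a_1+a_2}{2}+b,\qquad
 \cD=\sum_{k=1,2}a_k(1+a_k)\partial_{a_k}+b(1-b)\partial_b,\qquad \cC=\cD r .
\end{equation}
For $s>0$ each torus contributes a factor
\begin{equation}\label{eq:Pi}
 \Pi_m=\frac{c_m(-b)}{\sqrt{c_m(a_1)c_m(a_2)}},\qquad
 c_m(a)=\cosh\frac{\nu\kappa_m(a)}{2}-\cos(\varphi-\varphi_m),\qquad
 \kappa_m(a)=\sqrt{(s+g_m)^2+4asg_m}.
\end{equation}
Let $\Pi=\prod_m\Pi_m$, and let a bar denote the average over
$\varphi\in[0,2\pi)$.

\emph{The weights $\pch$ and $p_m$ at $t=\lfloor N\tau\rfloor$ converge,
uniformly on bounded intervals of $\tau$, to the continuous functions whose
Laplace transforms are}
\begin{equation}\label{eq:main}
 \hat p_{\text{ch}}(s)=\int\ud\mu\;\cC\,\ue^{-sr}\,\overline{\Pi},\qquad
 \hat p_m(s)=-\frac1s\int\ud\mu\;\ue^{-sr}\,\overline{\Pi\,\cD\ln\Pi_m}.
\end{equation}
The proof is given in Appendix~\ref{app:limit}. It also shows that each regular
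level acts as a decay channel with a Breit--Wigner transmission,
\begin{equation}\label{eq:BW}
 \Pi_m=\prod_{j\in\mathbb Z}F(\cT_{m,j}),\qquad
 F(\cT)=\frac{1-b\cT}{\sqrt{(1+a_1\cT)(1+a_2\cT)}},\qquad
 \cT_{m,j}=\frac{4sg_m}{(s+g_m)^2+4(\varphi-\varphi_m-2\pi j)^2/\nu^2}.
\end{equation}
Without coupling, Eq.~\eqref{eq:main} gives $\int\ud\mu\,\cC\,\ue^{-sr}=1/s$.
Hence $\cC\,\ud\mu$ is the product of $\ud r$ and a probability distribution at
fixed $r$. We denote the mean over this distribution by $\mathbb E_r$.

For a single torus we drop the index $m$ and set $\varphi_m=0$. The flooding
weight is then given by
\begin{equation}\label{eq:fhat}
 \hat f(s)=\frac{1+\nu}{\nu}\int_0^\infty\ud r\;\ue^{-sr}\,
   \mathbb E_r\big(1-\overline\Pi\big).
\end{equation}
For $\beta=2$ the average over $\varphi$ is elementary,
\begin{equation}
 \hat f(s)=\frac{1+\nu}{\nu}\int_0^\infty\!\ud a\int_0^1\!\ud b\;
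 \frac{1+a-b}{a+b}\,\ue^{-s(a+b)}\,
 \frac{\cosh[\nu\kappa(a)/2]-\cosh[\nu\kappa(-b)/2]}{\sinh[\nu\kappa(a)/2]} .
\end{equation}
Below, limiting laws for the time dependence are always meant as limits of
Laplace transforms.

%======================================================================
\section{Linear regime}\label{sec:linear}
%======================================================================

From Eq.~\eqref{eq:BW} one finds $0\le F(\cT)\le1$ and $1-F(\cT)\le r\cT$, so
that
\begin{equation}\label{eq:Pibound}
 0\le1-\Pi\le r\sum_{m,j}\cT_{m,j},\qquad
 \overline{\textstyle\sum_j\cT_{m,j}}=\frac{\nu sg_m}{s+g_m}.
\end{equation}
For a single torus this gives the bound
\begin{equation}\label{eq:linear}
 \hat f(s)\le\frac{(1+\nu)g}{s^2}.
\end{equation}
It is attained for $s\to\infty$, where $r$ is of order $1/s$ and
$1-\Pi\simeq\nu gr$. This is the golden-rule growth $f\simeq(1+\nu)g\tau$ of
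Ref.~\cite{BBK14}.

If $s$ and all $g_m$ grow at fixed ratios and fixed $sr$, then
$\Pi_m\to\exp[-\nu rsg_m/(s+g_m)]$. By dominated convergence
$s\hat p_{\text{ch}}\to[1+\sum_m\nu g_m/(s+g_m)]^{-1}$. This is the solution of
the master equation $\dot p_m=\nu g_m\pch-g_mp_m$ used in Ref.~\cite{BBK14} for
complete flooding.

%======================================================================
\section{Saturation regime}\label{sec:sat}
%======================================================================

In this section we consider a single torus. The asymptotic flooding weight is the
time average $f^\infty=\lim_{s\to0}s\hat f(s)$ of the limiting curve $f(\tau)$.

\subsection{Asymptotic flooding weight}\label{sec:finf}

For all $g,\nu>0$ we find
\begin{equation}\label{eq:finf}
 f^\infty=\frac{1+\nu}{\nu}\int_0^\infty\ud w\;\ue^{-w}
 \big(1-\overline{\Pi_\infty}\big),\qquad
 \Pi_\infty=\left[\frac{\cosh(\nu g/2)-\cos\varphi}
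 {\cosh\big(\tfrac\nu2\sqrt{g^2+4\alpha gw}\big)-\cos\varphi}\right]^{1/\alpha}.
\end{equation}
Moreover, the expansion for small $s$ has no constant term,
\begin{equation}\label{eq:noconst}
 \hat f(s)=f^\infty/s+o(1).
\end{equation}

To show this, put $w=sr$ and $\delta=r-a_1/\alpha$. Thus $\delta=b$ for $\beta=2$
and $\delta=b+a_2/2$ for $\beta=1$. The function
$L(y)=\ln[\cosh(\frac\nu2\sqrt{g^2+4gy})-\cos\varphi]$ has bounded first and
second derivatives for $y\ge-g/8$, uniformly in $\varphi$. Since
$\ln c(a)=L(sa+s/2+s^2/4g)$, Taylor expansion gives
\begin{equation}\label{eq:taylor}
 \ln\Pi=\ln\Pi_\infty+s\Big(\frac\beta4-\delta\Big)\big[L'(0)-L'(\alpha w)\big]
   +O\big(s^2(1+\delta)^2\big).
\end{equation}
As $\Pi,\Pi_\infty\le1$, we also have
$|\Pi-\Pi_\infty|\le\text{const}\;s(1+\delta)$ for small $s$.

Now let $r=w/s\to\infty$. For $\beta=2$ the density $(1+r-2b)/r$ of $b$ tends to
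one, so the mean of $\delta$ tends to $1/2$. For $\beta=1$ the density of
$(a_2,b)$ tends to
\begin{equation}
 \frac{b(1-b)}{2\sqrt{a_2(1+a_2)}\,(a_2+b)^2}.
\end{equation}
In both cases the density is bounded by a constant multiple of its limit for
$r\ge2$, while $\delta\le2$ for $r<2$. The identity
\begin{equation}
 \frac{1}{\sqrt{a(1+a)}}\int_0^1\ud b\,\frac{b(1-b)(b+a/2)}{(a+b)^2}
 =\frac{\ud}{\ud a}\Big\{\sqrt{a(1+a)}\,\Big[1-a\ln\Big(1+\frac1a\Big)\Big]\Big\},
\end{equation}
in which the braces run from $0$ to $1/2$, shows that the limiting mean of
$\delta$ is $1/4$ for $\beta=1$. So it equals $\beta/4$ in both classes, and the
term of order $s$ in Eq.~\eqref{eq:taylor} averages to zero. Dominated
convergence, applied to $(\Pi-\Pi_\infty)/s$ in Eq.~\eqref{eq:fhat}, proves
Eqs.~\eqref{eq:finf} and \eqref{eq:noconst}.

\subsection{Dependence on two parameters}

At fixed $\nu$ the limits of Eq.~\eqref{eq:finf}, derived in
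Secs.~\ref{sec:weak} and \ref{sec:strong}, are
\begin{equation}\label{eq:ends}
 f^\infty\stackrel{v\to0}{\simeq}\pi v\,\langle|\chi|\rangle_\chi
 =\begin{cases}\sqrt{2\pi}\,v,&\beta=1,\\ \pi^{3/2}v/2,&\beta=2,\end{cases}
 \qquad\qquad
 1-f^\infty\stackrel{v\to\infty}{\simeq}\frac{1}{\beta\pi^2v^2}.
\end{equation}
Here $\chi$ is a real ($\beta=1$) or complex ($\beta=2$) centered Gaussian
variable with $\langle|\chi|^2\rangle_\chi=1$. Both limits depend on $v$ only,
which supports the choice of the scaling parameter in Ref.~\cite{BBK14}. They
correct the values $\pi v$ and $1/(12v^2)$ of the two-level approximation.

The scaling with $v$ is nevertheless not exact. Let $\nu\to0$ at fixed $v$ and
put $\varphi=\nu E$. Then
$\Pi_\infty\to[1+\alpha gw/(E^2+g^2/4)]^{-1/\alpha}$, and $1-\Pi_\infty$ is
bounded by $\text{const}\;w/(1+E^2)$ for $|\varphi|\le\pi$. With
\begin{equation}\label{eq:gauss}
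 (1+\alpha y)^{-1/\alpha}=\big\langle\ue^{-y|\chi|^2}\big\rangle_\chi
\end{equation}
the integrals over $w$ and $E$ are elementary,
\begin{equation}\label{eq:dilute}
 \lim_{\nu\to0}f^\infty
 =\left\langle\frac{|\chi|^2}{\sqrt{1+|\chi|^2/(\pi v)^2}}\right\rangle_{\!\chi}
 \stackrel{v\to\infty}{\simeq}1-\frac{2+\beta}{2\beta\pi^2v^2}.
\end{equation}
For $\beta=2$ this agrees with the single-level result of
Refs.~\cite{KSA10,MMAH22}. If $f^\infty$ were a function of $v$ alone, it would
coincide with Eq.~\eqref{eq:dilute}. But at large $v$ the deviation from complete
flooding in Eq.~\eqref{eq:dilute} exceeds that in Eq.~\eqref{eq:ends} by a factor
$3/2$ for $\beta=1$ and $2$ for $\beta=2$. So the ratio $\nu$ is a second
relevant parameter.

\subsection{Overshoot}

The saturation time of Ref.~\cite{BBK14} is $\tsat=f^\infty/[(1+\nu)g]$, and it
is now known exactly from Eq.~\eqref{eq:finf}. For all $g,\nu>0$ and both
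symmetry classes the flooding weight rises above $f^\infty$, and
\begin{equation}\label{eq:area}
 \int_0^\infty\ud\tau\,\big(f-f^\infty\big)_+
 =\int_0^\infty\ud\tau\,\big(f^\infty-f\big)_+\ \ge\ \tfrac14f^\infty\tsat>0 ,
\end{equation}
where $(y)_+=\max(y,0)$.

Indeed, by Eq.~\eqref{eq:noconst} the Laplace transforms of the two integrands
differ by $o(1)$ as $s\to0$. Monotone convergence gives the equality, as one
between numbers in $[0,\infty]$. By Eq.~\eqref{eq:linear} the second area is at
least $f^\infty/s-(1+\nu)g/s^2$ for every $s$. The choice $s=2/\tsat$ gives the
lower bound.

\subsection{Weak coupling}\label{sec:weak}

For $g\to0$ at fixed $\nu$ and $\sigma=\sqrt g\,\tau$ we find
\begin{equation}\label{eq:weak}
 \frac{f}{2\pi v}\to\int_0^\sigma\ud\sigma'\,
   \big\langle|\chi|^2J_0(2|\chi|\sigma')\big\rangle_\chi
 =\begin{cases}\sigma\,\ue^{-\sigma^2}I_0(\sigma^2),&\beta=1,\\[0.5ex]
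  \frac{\sqrt\pi}{4}\operatorname{erf}\sigma+\frac\sigma2\,\ue^{-\sigma^2},&\beta=2,
 \end{cases}
\end{equation}
with Bessel functions $J_0$ and $I_0$. These are Rabi oscillations averaged over
detuning and Gaussian couplings, the mechanism proposed in Ref.~\cite{BBK14}.

For the derivation put $s=\sqrt g\,\varsigma$, $\varphi=\nu\sqrt g\,\eta/2$, and
$w=sr$. By Sec.~\ref{sec:finf} the variable $\delta$ stays of order one, so
$\Pi\to[1+4\alpha w/(\eta^2+\varsigma^2)]^{-1/\alpha}$.
Equation~\eqref{eq:Pibound} supplies the integrable bound
$1-\Pi\le\min(1,\text{const}\;w/\eta^2)$ for $|\varphi|\le\pi$. With
Eq.~\eqref{eq:gauss}
\begin{equation}
 \frac{s\hat f}{2\pi v}\to\int\frac{\ud\eta}{4\pi}
 \left\langle\frac{4|\chi|^2}{\eta^2+\varsigma^2+4|\chi|^2}\right\rangle_{\!\chi}
 =\left\langle\frac{|\chi|^2}{\sqrt{\varsigma^2+4|\chi|^2}}\right\rangle_{\!\chi},
\end{equation}
which is the Laplace transform of the integrand in Eq.~\eqref{eq:weak}. The same
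steps with $\varsigma=0$, applied to Eq.~\eqref{eq:finf}, give the first part of
Eq.~\eqref{eq:ends}.

\subsection{Strong coupling}\label{sec:strong}

For $g\to\infty$ at fixed $\nu$ the relevant time is $t'=t/(N+M)$. Let $K$ be the
spectral form factor of the circular ensemble, normalized to $K(\infty)=1$. Then
\begin{equation}\label{eq:strongL}
 \lim_{g\to\infty}4\pi^2v^2\int_0^\infty\ud t'\,\ue^{-s't'}(1-f)
 =1+2\int_0^\infty\ud t'\,\ue^{-s't'}\big[\alpha-1+K(t')\big].
\end{equation}
The first term is the area under the exponential of the master equation, so that
in this sense
\begin{equation}\label{eq:strong}
 f\simeq1-\ue^{-4\pi^2v^2t'}-\frac{\alpha-1+K(t')}{2\pi^2v^2}.
\end{equation}
The overshoot is now the correlation hole $[1-K(t')]/(2\pi^2v^2)$. It extends
over the Heisenberg time of the whole system. Its small height is consistent with
the observation in Ref.~\cite{BBK14} that no overshoot is visible for complete
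flooding.

To derive Eq.~\eqref{eq:strongL} we write
\begin{equation}
 \Pi=\ue^{-\nu sr+\nu\epsilon}\big[1+O(\ue^{-\nu(g-s)/2})\big],\qquad
 \epsilon=sr-\tfrac14\big[\kappa(a_1)+\kappa(a_2)-2\kappa(-b)\big].
\end{equation}
From $\kappa(a)^2=[g+s(1+2a)]^2-4s^2a(1+a)$ one gets $g\epsilon\to s^2\cC$ and
$0\le\epsilon\le\min[sr,s^2\cC/(g-s)]$. Dominated convergence yields
\begin{equation}\label{eq:strongp}
 \hat p_{\text{ch}}(s)=\frac{1}{(1+\nu)s}
  +\frac{\nu s^2}{g}\,\hat\cM\big((1+\nu)s\big)+o(1/g),
\end{equation}
where $\cM(r)=\mathbb E_r\,\cC$. It is shown at the end of
Appendix~\ref{app:limit} that
\begin{equation}\label{eq:M}
 s^2\hat\cM(s)=1+2\Big[\frac{\alpha-1}{s}+\hat K(s)\Big].
\end{equation}
With $s'=(1+\nu)s$ this gives Eq.~\eqref{eq:strongL}. In the same way
$\Pi_\infty\simeq\ue^{-\nu w}(1+\nu\alpha w^2/g)$, which leads to the second part
of Eq.~\eqref{eq:ends}.

%======================================================================
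\section{Applications}\label{sec:appl}
%======================================================================

\subsection{Island with several tori}

The normalization in Eq.~\eqref{eq:fdef} was chosen in Ref.~\cite{BBK14} to make
$f_m$ independent of the other tori. Equation~\eqref{eq:main} allows us to test
this. Consider one torus with rate $g$, together with $k$ completely flooded tori
whose rates tend to infinity. Each of these contributes
$\Pi_{m'}\to\ue^{-\nu sr}$. With $\Lambda=1+k\nu$, the product $\nu\kappa$ is
invariant under $(s,g,\nu)\to(\Lambda s,\Lambda g,\nu/\Lambda)$. By dominated
convergence the weights become
\begin{equation}
 p_m(\tau)=p^{(1)}\big(\tau/\Lambda;\Lambda g,\nu/\Lambda\big),\qquad
 \pch(\tau)=\Lambda^{-1}\,\pch^{(1)}\big(\tau/\Lambda;\Lambda g,\nu/\Lambda\big),
\end{equation}
where the superscript marks the solution for a single torus. Thus the flooded
tori join the sea, and $N$ is replaced by $N+kM$. Inserting the plateau values
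into Eq.~\eqref{eq:fdef} gives, for weak coupling,
\begin{equation}
 f_m^\infty\simeq\sqrt{1+k\nu}\;\pi v\,\langle|\chi|\rangle_\chi .
\end{equation}
The flooding of the outer tori therefore enhances that of an inner torus by the
factor $\sqrt{1+k\nu}$.

\subsection{Single regular level}

For one regular state the mean survival probability is
$p_{\text{surv}}=1-N(1-\pch)$. In the limit $N\to\infty$ its Laplace transform is
\begin{equation}\label{eq:single}
 \hat p_{\text{surv}}(s)=\frac1s-\int\ud\mu\;\cC\,\ue^{-sr}
 \int_{-\infty}^\infty\frac{\ud E}{2\pi}\,\big[1-F(\cT)\big],\qquad
 \cT=\frac{sg}{E^2+(s+g)^2/4}.
\end{equation}
To see this, subtract Eq.~\eqref{eq:finch} from its value without coupling,
measure $\vartheta=E/N$ from the regular level, and take the limit as in
Appendix~\ref{app:limit}. The bound $1-\Phi_\lambda\le\cT|\lambda|/N$ dominates
the integral over $E$. Equation~\eqref{eq:single} includes the case of real
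couplings, which was left open in Refs.~\cite{KSA10,MMAH22}.

For large $g$ we use
$F=1-r\cT+\frac12(r^2+\cC-r)\cT^2+O\big((1+r)^3\cT^3\big)$. The integrals of
$\cT$, $\cT^2$, and $\cT^3$ over $\ud E/2\pi$ are $sg/(s+g)$, $2s^2g^2/(s+g)^3$,
and $O(g^{-2})$. With Eq.~\eqref{eq:M} we obtain
\begin{equation}
 \hat p_{\text{surv}}(s)=\frac{1}{s+g}+\frac2g\Big[\frac\alpha s+\hat K(s)\Big]+O(g^{-2}),
 \qquad\text{i.e.,}\qquad
 p_{\text{surv}}\simeq\ue^{-g\tau}+\frac2g\big[\alpha+K(\tau)\big].
\end{equation}
For $\beta=2$ this is the law derived in Ref.~\cite{MMAH22}, whose parameter
$\gamma$ is $g/4$. For $\beta=1$ it is the law conjectured there for a Gaussian
orthogonal background, obtained here for the circular ensemble.

%======================================================================
\section{Summary and outlook}\label{sec:summary}
%======================================================================

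We have calculated the mean weights on the tori of an island that is flooded from
a random-matrix sea. At finite size they are determined by the propagator of the
opened island and the number of chaotic states. For a long chain they are given
by the explicit Laplace transforms of Eq.~\eqref{eq:main}. These contain the
golden rule, the master equation, and the averaged Rabi oscillations as limits.
The asymptotic flooding weight depends on the ratio of regular to chaotic states
as well as on the effective coupling. It is overshot at every coupling, and the
overshoot changes from a Rabi maximum into a correlation hole as the coupling
grows.

All results concern random matrix models. That a given deterministic map or
billiard follows them remains the usual conjecture of quantum chaos, and we have
made no numerical comparison. The finite-size solution holds for any regular
spectrum and any coupling matrix. It can therefore be used for non-transporting
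islands and for resonance-assisted tunneling. The fluctuations of the weights
around their means are an open problem.

\appendix

%======================================================================
\section{Average over the chaotic sea}\label{app:avg}
%======================================================================

Here we prove Eqs.~\eqref{eq:decay} and \eqref{eq:ward}. Both sides are
polynomials in $x$, so we may assume that $A$ is invertible. Let $\pi$ be the
irreducible representation of $GL(N)$ with highest weight $\alpha\lambda$ and
dimension $d$, taken unitary on $U(N)$. Its generators $E_{ij}$ obey
\begin{equation}\label{eq:lie}
 E_{ij}^\dagger=E_{ji},\qquad [E_{ij},E_{ji}]=E_{ii}-E_{jj},\qquad
 \sum_iE_{ii}=\alpha|\lambda|,\qquad \sum_{i,j}E_{ij}E_{ji}=\alpha C_\lambda .
\end{equation}
We first show that
\begin{equation}\label{eq:entry}
 \big\langle|[(Au)^n]_{ij}|^2\big\rangle
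 =\frac1\alpha\sum_{|\lambda|=n}q_\lambda\,\omega_\lambda(E_{ij}E_{ji}),
\end{equation}
with linear functionals $\omega_\lambda$ that satisfy
$\omega_\lambda(1)=\Phi_\lambda(x)$ and
$\omega_\lambda(E_{ii})=\alpha x_i\partial_{x_i}\Phi_\lambda(x)$.

For $\beta=2$ one has $\Tr B^n=\sum_\lambda\pm\Tr\pi(B)$, summed over the hooks
of size $n$. Put $B=(1+\epsilon|j\rangle\langle i|)Au$ and differentiate at
$\epsilon=0$. This gives
$n[(Au)^n]_{ij}=\sum_\lambda\pm\Tr[E_{ji}\pi(A)\pi(u)]$. Schur orthogonality then
yields Eq.~\eqref{eq:entry} with $\omega_\lambda(Z)=\Tr[\pi(A^2)Z]/d$.

For $\beta=1$ we use the following facts from Ref.~\cite{Sta89} and Secs.~VI.10
and VII.3 of Ref.~\cite{Mac95}. The zonal polynomials $J_\lambda$ are orthogonal,
with squared norm $H_{2\lambda}$, in a scalar product in which the products of
power sums are orthogonal and the $n$th power sum has squared norm $2n$. The
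coefficient of this power sum in $J_\lambda$ is $\theta_\lambda$, and
$J_\lambda(1^N)=\prod_{(i,j)\in\lambda}(N+2j-i-1)$. The representation $\pi$ has
an $O(N)$-invariant unit vector $e$, and
$\langle e|\pi(B)|e\rangle=\Phi_\lambda(B^TB)$, where $\Phi_\lambda$ is evaluated
on the eigenvalues of its matrix argument. These facts and the hook-content
formula for $d$ give
\begin{equation}
 \Tr B^n=\sum_{|\lambda|=n}e_\lambda\Phi_\lambda(B),\qquad
 e_\lambda=\frac{2n\,\theta_\lambda J_\lambda(1^N)}{H_{2\lambda}},\qquad
 d=\frac{J_\lambda(1^N)J_\lambda(1^{N+1})}{H_{2\lambda}} .
\end{equation}
Write $u=kk^T$ with $k$ Haar distributed on $U(N)$, and let
$h=1+\epsilon|i\rangle\langle j|$. Then
$\Tr(h^TAhu)^n=\sum_\lambda e_\lambda\langle e|\pi(A^{1/2}hk)|e\rangle$. Since
$A$ and $u$ are symmetric, the derivative at $\epsilon=0$ is
\begin{equation}
 2n\,[(Au)^n]_{ij}=\sum_\lambda e_\lambda\langle e|\pi(A^{1/2})E_{ij}\pi(k)|e\rangle .
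\end{equation}
Schur orthogonality yields Eq.~\eqref{eq:entry} with
$\omega_\lambda(Z)=\langle e|\pi(A^{1/2})Z\pi(A^{1/2})|e\rangle$ and
$q_\lambda=e_\lambda^2/(2n^2d)$, which is Eq.~\eqref{eq:q}.

In both classes $u^T$ has the same distribution as $u$, and
$(Au)^n=A(uA)^{n-1}u$. Hence
\begin{equation}
 \rho_{n,i}=\sum_j\big\langle|[(Au)^n]_{ji}|^2\big\rangle,\qquad
 x_i\rho_{n-1,i}=\sum_j\big\langle|[(Au)^n]_{ij}|^2\big\rangle .
\end{equation}
Insert Eq.~\eqref{eq:entry}. The last relation in Eq.~\eqref{eq:lie} gives
Eq.~\eqref{eq:decay}, and the second and third give Eq.~\eqref{eq:ward}.

%======================================================================
\section{Limit of a long chain}\label{app:limit}
%======================================================================

Here we prove Eqs.~\eqref{eq:main} and \eqref{eq:M}. Throughout,
$\xi=\ue^{-s/N}$ with fixed $s>0$.

\emph{Sums over partitions.} For $\beta=1$ the factor $\theta_\lambda$ vanishes
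if $\lambda$ contains the box $(3,2)$. Thus $\lambda=(n)$ or
$\lambda=(k_1,k_2,1^l)$. In the second case Eq.~\eqref{eq:q} reads
\begin{align}
 q_\lambda={}&\frac{2(2k_1-2k_2+1)(l+1)}{(2k_1+l+1)(2k_1+l)(2k_2+l)(2k_2+l-1)}\,
 \frac{(2k_1-2)!!}{(2k_1-1)!!}\,\frac{(2k_2-3)!!}{(2k_2-2)!!}\nonumber\\
 &\times\frac{N-1-l}{N-1}\prod_{j=1}^{k_1}\frac{N+2j-2}{N+2j-1}
 \prod_{j=1}^{k_2}\frac{N+2j-3}{N+2j-2}.
\end{align}
Put $a_i=2k_i/N$ and $b=(l+1)/N$. By Wallis' formula the double factorials
contribute $1/(N\sqrt{a_1a_2})$ asymptotically, and the second line tends to
$(1-b)/\sqrt{(1+a_1)(1+a_2)}$. So $q_\lambda$ is asymptotic to the density of
$\mu$ times the cell volume $4/N^3$. Furthermore
\begin{equation}
 \frac{|\lambda|}{N}\,q_\lambda\le\frac{\text{const}}{N^3\sqrt{a_1a_2}\,(a_2+b)},
\end{equation}
a bound that decreases in each variable and is locally integrable. The partitions
$(n)$ have $q_\lambda=O(n^{-3/2})$ and contribute $O(N^{-1/2})$ to the sums below.
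For $\beta=2$ and $\lambda=(k,1^l)$ put $a=k/N$ and $b=(l+1)/N$. The cell volume
is $N^{-2}$, and the corresponding bound is $2/[N^2(a+b)]$. In both classes
$|\lambda|/N\to r$ and $C_\lambda/N^2\to\cC$, with
$0\le C_\lambda\le|\lambda|(\alpha|\lambda|+N)$. By dominated convergence
\begin{equation}\label{eq:riemann}
 \sum_\lambda\xi^{|\lambda|}q_\lambda Z_\lambda\to\int\ud\mu\;\ue^{-sr}Z
\end{equation}
whenever $Z_\lambda\to Z(a_1,a_2,b)$ pointwise and $|Z_\lambda|$ is at most
$|\lambda|/N$ times a fixed polynomial in $|\lambda|/N$.

\emph{Transmission eigenvalues.} Fix $\varphi=M\vartheta$ modulo $2\pi$. From
$Y_{rr}=\cos\sqrt{W/N}$ and Eq.~\eqref{eq:assume} we have
\begin{equation}
 N(1-zT)=B+\Delta,\qquad N(1-TT^\dagger)=\mathsf g+\Delta',
\end{equation}
where $\mathsf g=\sum_mg_mP_m$ and $B=N[1-z(1-\mathsf g/2N)\Ureg]$ are diagonal.
The matrices $\Delta$ and $\Delta'$ have bounded operator norm, and their entries
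tend to zero uniformly. Counting $j$ from the level closest to $\vartheta$, the
entries of $B$ tend to $(s+g_m)/2-\ui(\varphi-\varphi_m-2\pi j)/\nu$. Their
moduli exceed $\text{const}\,(1+|j|)$. So $B^{-1}$ is bounded in
Hilbert--Schmidt norm, with uniformly small tails at large $|j|$. Truncating in
$j$ shows that $B^{-1}\Delta B^{-1}$ and $B^{-1}\Delta'(B^{-1})^\dagger$ tend to
zero in trace norm. The operator norm of $(B+\Delta)^{-1}$ is at most
$1/[N(1-|z|)]\to2/s$, and
\begin{equation}
 (B+\Delta)^{-1}-B^{-1}=-B^{-1}\Delta B^{-1}\big[1-\Delta(B+\Delta)^{-1}\big].
\end{equation}
Therefore $\cT$ converges in trace norm to the diagonal matrix with the entries
$\cT_{m,j}$ of Eq.~\eqref{eq:BW}. The convergence is uniform over the $M$ values
of $\vartheta$ that belong to $\varphi$. In particular, the eigenvalues converge
in $\ell^1$, and the spectral projectors of the nonzero limiting eigenvalues
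converge.

\emph{Jack polynomials.} We use Theorem 1.1 of Ref.~\cite{OkoOls98} in the
following form. Let $\lambda_i/N\to\mathsf a_i$, let the column lengths obey
$\lambda_i'/N\to\mathsf b_i$, and let
$|\lambda|/N\to\sum_i(\mathsf a_i+\mathsf b_i)<\infty$. Then for fixed $k$
\begin{equation}
 \Phi_\lambda(x_1,\dots,x_k,1,\dots,1)\to\prod_{j=1}^k\prod_i
 \frac{1+\mathsf b_i(x_j-1)}{[1-\alpha\,\mathsf a_i(x_j-1)]^{1/\alpha}}
\end{equation}
uniformly for $|x_j|=1$. By the maximum principle this extends to $|x_j|\le1$.
For our partitions the limit is $\prod_jF(1-x_j)$.

The coefficients of $\Phi_\lambda$ are nonnegative \cite{Mac95}. On $[0,1]^N$ this
implies $0\le\Phi_\lambda\le1$ and
$0\le\partial_{x_i}\Phi_\lambda\le|\lambda|/N$. The latter bound and the $\ell^1$
convergence remove the restriction to fixed $k$, so that
$\Phi_\lambda(x)\to\prod_{m,j}F(\cT_{m,j})$. The product formula
\begin{equation}
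 \prod_{j\in\mathbb Z}\frac{y^2+(\varphi-2\pi j)^2}{y_0^2+(\varphi-2\pi j)^2}
 =\frac{\cosh y-\cos\varphi}{\cosh y_0-\cos\varphi}
\end{equation}
identifies this limit with $\Pi$ of Eq.~\eqref{eq:Pi}. Dividing
Eq.~\eqref{eq:finch} by $N$ and using Eq.~\eqref{eq:riemann} gives
$\hat p_{\text{ch}}$.

Since $\Phi_\lambda$ is convex in each $x_i$, its derivative converges as well if
the limit $\cT_*$ of $\cT_i$ lies in $(0,1)$. The value $\cT_*=1$ occurs for at
most finitely many $\varphi$. A direct calculation gives
$x\,\partial_x\ln F(1-x)-r=\cD\ln F(1-x)$. Hence Eqs.~\eqref{eq:R} and
\eqref{eq:riemann} yield
\begin{equation}\label{eq:channel}
 \frac{\cT_iR_i}{N}\to-\int\ud\mu\;\ue^{-sr}\,\Pi\,\cD\ln F(\cT_*).
\end{equation}
Because $0\le R_i\le1/(1-\xi)$, the small eigenvalues give a uniformly small
contribution to Eq.~\eqref{eq:finm}. The convergence of the spectral projectors
turns the remaining sum into a sum over the levels $j$ of the $m$th torus. With
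$\sum_j\cD\ln F(\cT_{m,j})=\cD\ln\Pi_m$ we arrive at $\hat p_m$.

\emph{Convergence in time.} Let $Q(t)=U^tQU^{-t}$ and
$D(t)^2=1-\pch(t)=\langle\|Q(t)-Q\|^2\rangle/(2N)$. The Cauchy--Schwarz and
triangle inequalities give
\begin{equation}
 |p_m(t+h)-p_m(t)|\le\sqrt{2M/N}\,D(h),\qquad D(h)\le D(t)+D(t+h).
\end{equation}
Square the second inequality and average it over $t$ with the weights
$(1-\xi)\xi^t$. For $h\le N/s$ this bounds $D(h)^2$ by
$2(1+\ue)(1-\xi)\sum_t\xi^tD(t)^2$. The bound tends to
$2(1+\ue)[1-s\hat p_{\text{ch}}(s)]$, which by Eq.~\eqref{eq:Pibound} is at most
$2(1+\ue)\nu\sum_mg_m/s$. Since $s$ is arbitrary, the weights are asymptotically
equicontinuous in $\tau$. The Arzel\`a--Ascoli theorem and the uniqueness of the
Laplace transform complete the proof of Eq.~\eqref{eq:main}.

\emph{Mean of $\cC$.} Put $A=\exp(-\epsilon|1\rangle\langle1|)$ in
Eq.~\eqref{eq:decay} and compare the terms of order $\epsilon^2$. With
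$D_i=x_i\partial_{x_i}$ this gives
\begin{equation}\label{eq:second}
 \sum_{|\lambda|=n}q_\lambda C_\lambda\,D_1^2\Phi_\lambda(1^N)
 =\sum_{k,l=1}^n\big\langle|(u^{k-l})_{11}|^2\big\rangle
 =\sum_{k,l=1}^n\frac{\alpha N+\langle|\Tr u^{k-l}|^2\rangle}{N(N+\alpha)} .
\end{equation}
The last step uses that the eigenvectors of $u$ are Haar distributed. The Jack
polynomials satisfy \cite{Sta89}
\begin{equation}
 \Big[\alpha\sum_iD_i^2+\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(D_i-D_j)\Big]\Phi_\lambda
 =C_\lambda\Phi_\lambda,\qquad \Big(\sum_iD_i\Big)^2\Phi_\lambda=n^2\Phi_\lambda .
\end{equation}
Adding both equations at $x=1^N$ gives
$D_1^2\Phi_\lambda(1^N)=(C_\lambda+n^2)/[N(N+\alpha)]$. For $k\ne0$ the ratio
$\langle|\Tr u^k|^2\rangle/N$ is bounded, and it tends to $K(\tau)$ as
$k/N\to\tau>0$ \cite{Haa10}. Multiply Eq.~\eqref{eq:second} by $\xi^n/N^2$ and
sum over $n$. By Eq.~\eqref{eq:riemann} the limit is the Laplace transform of
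\begin{equation}
 \cM(r)+r^2=r+2\int_0^r\ud r'\,(r-r')\,[\alpha+K(r')],
\end{equation}
which is Eq.~\eqref{eq:M}.

%======================================================================
\section{Hamiltonian model}\label{app:ham}
%======================================================================

With the energy interval scaled to $(-\pi,\pi]$, the model of
Refs.~\cite{BKM07,BBK14} for one torus is
\begin{equation}
 H=\begin{pmatrix}\varepsilon&V\\ V^\dagger&h\end{pmatrix}.
\end{equation}
Here $\varepsilon$ is diagonal with $M$ equidistant levels, $u=\ue^{-\ui h}$ is
from the circular ensemble, and $V$ is Gaussian with variance $g/N^2$. As $V$ is
rotationally invariant, it makes no difference whether $h$ is diagonalized. We
show that the flooding weight under $\ue^{-\ui Ht}$ also converges to
Eq.~\eqref{eq:fhat}. The weights are bounded, so we may restrict $V$ to
realizations that obey Eq.~\eqref{eq:assume}.

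Let $\zeta=E+\ui s/2N$, $z=\ue^{\ui\zeta}$, $\xi=|z|^2$, and
$\tilde V=\sqrt NV$. By Parseval's identity the regular weight has the Laplace
transform $\int\ud E\,\langle I[\cG]\rangle/2\pi$, where
\begin{equation}
 \cG=\big[N(\zeta-\varepsilon)-\tilde V(\zeta-h)^{-1}\tilde V^\dagger\big]^{-1},\qquad
 I[\cG]=-\frac2s\Imag\Tr\cG-\|\cG\|^2\ge0 .
\end{equation}
The coupling shifts the eigenvalues by $O(N^{-1/2})$ at most. Hence the region
$|E|>\pi-\eta$ contributes $O(\eta)+o(1)$, and it suffices to consider
$|E|\le\pi-\eta$. There we compare $\cG$ with
\begin{equation}
 \tilde\cG=\Big[N(\zeta-\varepsilon)-g\ell(E)
   -\tfrac12\tilde V\cot\tfrac{\zeta-h}{2}\,\tilde V^\dagger\Big]^{-1},\qquad
 \ell(E)=\frac1{2\pi}\ln\frac{\pi+E}{\pi-E}.
\end{equation}

\emph{Solution for $\tilde\cG$.} Define
$\cG_0=[N(\zeta-\varepsilon)-g\ell+\ui W/2]^{-1}$, $X=\cG_0\tilde V$, and
$S=1-\ui\tilde V^\dagger X$. Then $1-S^\dagger S=sX^\dagger X$, and $S$ is
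symmetric for $\beta=1$. From
$\cot\frac{\zeta-h}{2}=-\ui(1+zu)(1-zu)^{-1}$ follows
$\tilde\cG\tilde V(1-zu)^{-1}=X(1-zuS)^{-1}$, and therefore
\begin{equation}
 \langle I[\tilde\cG]\rangle=\frac{1-\xi}{s}\big\langle\|X(1-zuS)^{-1}\|^2\big\rangle
 =\frac{1-\xi}{s^2}\sum_i\cT_iR_i ,\qquad \cT=s\,\cG_0W\cG_0^\dagger .
\end{equation}
As in Appendix~\ref{app:limit}, $\cT$ approaches the matrix of Eq.~\eqref{eq:BW},
now with $\varphi=ME-\nu g\ell(E)$ up to a constant. The integral over $E$
averages over this rapidly varying phase. With Eq.~\eqref{eq:channel} we recover
Eq.~\eqref{eq:main}.

\emph{Comparison.} The function $1/y-\frac12\cot(y/2)$ is smooth and bounded for
$|y|\le2\pi-\eta$. Its mean over $y=E-\theta$, with $\theta$ uniform in
$(-\pi,\pi]$, is $\ell(E)$. Since the eigenvalues of $h$ are equidistributed and
independent of $V$, the matrix $\Delta=\tilde\cG^{-1}-\cG^{-1}$ has bounded
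operator norm and entries that tend to zero in mean square.

Let $P'$ project onto the regular levels that are more than $J$ spacings away
from $E$. Both $\|P'\tilde\cG\|^2$ and $\|\tilde\cG P'\|^2$ are at most
$-\frac2s\Imag\Tr P'\tilde\cG$. Averaging over the phase of $u$ gives
$\langle\tilde\cG\rangle=\cG_0$, so the mean of this bound is at most
$\text{const}\,\|P'\cG_0\|^2=O(1/J)$. In the same way
$\langle\|\tilde\cG\|^2\rangle$ is bounded. Letting $N\to\infty$ and then
$J\to\infty$ shows that the mean trace norm of $\tilde\cG\Delta\tilde\cG$ tends
to zero. Finally,
\begin{equation}
 \cG-\tilde\cG=\tilde\cG\Delta\tilde\cG\,(1+\Delta\cG),
\end{equation}
and $\cG$ and $\tilde\cG$ have operator norm at most $2/s$. Thus the mean of
$I[\cG]-I[\tilde\cG]$ tends to zero, uniformly for $|E|\le\pi-\eta$. Convergence
in time follows as in Appendix~\ref{app:limit}, with integrals in place of sums.

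\begin{thebibliography}{99}
\bibitem{Per73} I.~C.~Percival, J. Phys. B \textbf{6}, L229 (1973).
\bibitem{Ber77} M.~V.~Berry, J. Phys. A \textbf{10}, 2083 (1977).
\bibitem{DavHel81} M.~J.~Davis and E.~J.~Heller, J. Chem. Phys. \textbf{75}, 246 (1981).
\bibitem{BKM05} A.~B\"acker, R.~Ketzmerick, and A.~G.~Monastra,
 Phys. Rev. Lett. \textbf{94}, 054102 (2005).
\bibitem{BKM07} A.~B\"acker, R.~Ketzmerick, and A.~G.~Monastra,
 Phys. Rev. E \textbf{75}, 066204 (2007).
\bibitem{BBK14} L.~Bittrich, A.~B\"acker, and R.~Ketzmerick,
 \emph{Temporal flooding of regular islands by chaotic wave packets},
 arXiv:1401.5923 (2014).
\bibitem{Gru97} J.~L.~Gruver, J.~Aliaga, H.~A.~Cerdeira, P.~A.~Mello, and A.~N.~Proto,
 Phys. Rev. E \textbf{55}, 6370 (1997).
\bibitem{KSA10} H.~Kohler, H.-J.~Sommers, and S.~\AA berg,
 \emph{Survival probability of a doorway state in regular and chaotic environments},
 arXiv:0912.3174 (2009).
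\bibitem{MMAH22} T.~Micklitz, A.~Morningstar, A.~Altland, and D.~A.~Huse,
 \emph{Emergence of Fermi's golden rule}, arXiv:2206.00704 (2022).
\bibitem{WeaLob00} R.~L.~Weaver and O.~I.~Lobkis, J. Sound Vib. \textbf{231}, 1111 (2000).
\bibitem{GroGuh05} J.~Gr\"onqvist and T.~Guhr,
 \emph{Energy localization in two chaotically coupled systems},
 arXiv:nlin/0506017 (2005).
\bibitem{SavSok97} D.~V.~Savin and V.~V.~Sokolov, Phys. Rev. E \textbf{56}, R4911 (1997).
\bibitem{VWZ85} J.~J.~M.~Verbaarschot, H.~A.~Weidenm\"uller, and M.~R.~Zirnbauer,
 Phys. Rep. \textbf{129}, 367 (1985).
\bibitem{FyoSom00} Y.~V.~Fyodorov and H.-J.~Sommers, JETP Lett. \textbf{72}, 422 (2000).
\bibitem{Ha94} Z.~N.~C.~Ha, Phys. Rev. Lett. \textbf{73}, 1574 (1994).
\bibitem{LPS95} F.~Lesage, V.~Pasquier, and D.~Serban, Nucl. Phys. B \textbf{435}, 585 (1995).
\bibitem{OkoOls98} A.~Okounkov and G.~Olshanski, Int. Math. Res. Not. \textbf{1998}, 641
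 (1998), arXiv:q-alg/9709011.
\bibitem{Sta89} R.~P.~Stanley, Adv. Math. \textbf{77}, 76 (1989).
\bibitem{Mac95} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials},
 2nd ed. (Oxford University Press, Oxford, 1995).
\bibitem{Haa10} F.~Haake, \emph{Quantum Signatures of Chaos}, 3rd ed.
 (Springer, Berlin, 2010).
\end{thebibliography}

\end{document}
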